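\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,8.5in}]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{definition}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}

\newcommand{\WF}{\mathrm{WF}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\BV}{\mathcal{BV}}
\newcommand{\ec}{\mathrm{ec}}
\newcommand{\mc}{{\mu c}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}

\title{The time-slice axiom for microcausal functionals}
\author{Claude}
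\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hawkins, Rejzner and Visser proved the time-slice axiom for equicausal functionals, and expected it to fail for the larger class of microcausal functionals. We show that it holds. For normally hyperbolic, Dirac and Proca operators, and many others, the microcausal Koszul complex resolves the on-shell functionals and satisfies the time-slice axiom. For a general Green hyperbolic operator in their setting, the microcausal and equicausal time-slice axioms are equivalent, and we characterise both by a wavefront set condition on the retarded propagator. We also show that the $\star$-product needs only one equicausal factor, so that the microcausal complex is a bimodule over the equicausal algebra. The expected failure does occur in the presence of gauge symmetry: the microcausal BV complex of Maxwell theory violates the time-slice axiom on every globally hyperbolic spacetime of dimension at least three.
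\end{abstract}

\tableofcontents

\section{Introduction}

In perturbative algebraic quantum field theory, observables are smooth functions on a space of field configurations. The standard choice has been the \emph{microcausal} functionals, whose derivatives satisfy a wavefront set condition at each configuration separately \cite{FR,BFRi}. The field equation is imposed homologically, through the Koszul complex of multivector fields. Two things are required of this complex. It should resolve the functionals on the solution space, and its homology should be unchanged when supports are confined to a neighbourhood of a Cauchy surface. The second requirement is the time-slice axiom.

Chilian and Fredenhagen proved the time-slice axiom for Wick polynomials of the Klein--Gordon field \cite{CF}. Beyond polynomials, Hawkins, Rejzner and Visser \cite{HRV} found that the Peierls bracket of two microcausal functionals can be discontinuous. They introduced the subclass of \emph{equicausal} functionals, for which the wavefront set condition holds uniformly on compact sets of configurations. They proved that the equicausal complex is a resolution, satisfies the time-slice axiom and is closed under the $\star$-product. Their chain homotopy does not preserve microcausality (see also \cite{Vis}), which they took as strong evidence that the microcausal complex is not a resolution and violates the time-slice axiom. Other uniform classes were studied by Dabrowski \cite{Dab}, and recent accounts work with polynomial or equicausal functionals \cite{BFRe,RS}. To our knowledge, the question for the microcausal complex has remained open.

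In this paper we show that no uniformity is needed. The microcausal complex is a resolution and satisfies the time-slice axiom, and so does the complex defined by any pointwise condition with a few linear stability properties (Theorem \ref{main} and Corollary \ref{concrete}). This removes the hypothesis of equicausality from \cite[Theorem 6.2]{HRV}. The microcausal complex has strictly larger homology than the equicausal one, so the result is not a formal consequence of that theorem (Proposition \ref{larger}).

The proof starts from the observation that the primitive supplied by the homotopy of \cite{HRV} is microcausal at configurations that solve the field equation. At all other configurations we mollify it, on a scale that depends on the configuration and vanishes to infinite order on shell. The error made in doing so is divisible by a Koszul boundary, and can therefore be cancelled.

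Both our argument and that of \cite{HRV} need the retarded propagator to respect the microcausal cones. We show that this is automatic unless, at some point, the commutator function is singular along every timelike line of covectors. Without any such restriction, we show that the relevant condition is necessary and sufficient for the time-slice axiom, in the equicausal and the microcausal case alike (Theorem \ref{equivalence}). Our theorem therefore holds for exactly the same operators as the equicausal one.

We also weaken the hypothesis in the closure theorem \cite[Theorem 7.4]{HRV}: the $\star$-product of two microcausal multivector fields is microcausal as soon as one of them is equicausal (Theorem \ref{bimodule}). Finally, we ask whether the microcausal time-slice axiom holds for all free theories, including gauge theories. The answer is negative (Theorem \ref{gauge}). For a vector field in dimension at least three, it holds if and only if the mass is nonzero.

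Section \ref{background} fixes notation. Section \ref{koszul} proves the resolution and time-slice theorems, and Section \ref{propagator} determines their range of validity. Section \ref{star} compares the microcausal complex with the equicausal algebra, and Section \ref{gaugesection} treats gauge theories. Section \ref{outlook} lists what remains open. One technical proof is given in the appendix.

\section{Background}\label{background}

\subsection{Dynamics}

We use the setting of \cite{HRV}. Let $M$ be a globally hyperbolic spacetime of dimension $d\geq2$ and $E\to M$ a real vector bundle. We write $\sE$ for the smooth sections of $E$, and $\sE^!$ for those of its dual twisted by densities. Let $P:\sE\to\sE^!$ be Green hyperbolic \cite{Bar}, with retarded and advanced propagators $\Delta^R,\Delta^A$. Put $\Delta=\Delta^R-\Delta^A$ and $\Sol=\ker P$.

We identify an operator $A$ with its kernel and write
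\[
\WF'(A)=\{(x,\xi;y,\eta)\mid(x,y;\xi,-\eta)\in\WF(A)\}.
\]
Fix a closed cone $\sV$ in $\dot T^*M=T^*M\setminus\underline0$ such that no fibre of $\sV$ has $0$ in its convex hull. The usual choice is the closed future light cone. As in \cite{HRV} (see also \cite{Few}), we assume that
\begin{equation}\label{standing}
\WF'(\Delta)\subset\sC:=(\sV\times\sV)\cup(-\sV\times-\sV).
\end{equation}
We will also consider the condition
\begin{equation}\label{G}\tag{G}
\WF'(\Delta^R)\subset\sC\cup\diag,
\end{equation}
where $\diag$ is the diagonal of $\dot T^*M\times\dot T^*M$.

A \textbf{Cauchy region} is a causally convex open set $N$ containing a Cauchy surface of $M$. It contains two Cauchy surfaces $\Sigma_\pm$ of $M$ with $\Sigma_+\subset I^+(\Sigma_-)$. Choose a smooth function $\theta$ with $\supp\theta\subset I^+(\Sigma_-)$ and $\supp(1-\theta)\subset I^-(\Sigma_+)$, so that $\supp\dd\theta\subset N$. Following \cite{HRV}, define the continuous operators
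\[
\alpha=\Delta^R\theta+\Delta^A(1-\theta):\sE^!\to\sE,\qquad
\gamma_\lambda=1-(1-\lambda)\alpha P.
\]
Then $P\alpha=1$, and $\gamma_0$ is a projection onto $\Sol$.

\subsection{Multivector fields}

Smoothness is meant in the sense of Bastiani. For maps from a Fr\'echet space to a complete space it can be tested along smooth curves; see \cite[Section 2.2]{HRV}. A \textbf{$k$-vector field} is a smooth map
\[
\sE\times(\sE^!)^k\to\mathbb C,\qquad(\varphi,h_1,\dots,h_k)\mapsto X(\varphi)\{h_1,\dots,h_k\},
\]
that is multilinear and alternating in the $h_i$. By the exponential law \cite{KM}, this agrees with the definition in \cite{HRV}. Functionals are the case $k=0$. The derivative $X^{(n)}(\varphi)$ is a compactly supported distribution on $M^{n+k}$, which we regard as a multilinear form with $n+k$ \emph{slots}.

We say that $X$ is supported in a closed set $K$ if its value depends only on the germs of $\varphi,h_1,\dots,h_k$ along $K$. Those supported in a compact subset of $N$ form a complex $\sX(N)$, with differential
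\[
\delta X(\varphi)=X(\varphi)\{P\varphi,\,\cdot\,\}.
\]
A subcomplex satisfies the \textbf{time-slice axiom} if, for every Cauchy region $N$, the inclusion of its part supported in $N$ is a quasi-isomorphism.

Put $\sV_0=\sV\cup\underline0$ and $\Gamma_n=\bigl(\sV_0^n\cup(-\sV_0)^n\bigr)\setminus\underline0$. A compactly supported distribution on $M^n$ is \textbf{microcausal} if its wavefront set misses $\Gamma_n$, and \textbf{regular} if it is smooth. A set of such distributions is \textbf{equicontinuous} if it has a common compact support and is bounded in $\sD'_\Xi$ for a closed cone $\Xi$ disjoint from $\Gamma_n$. This is the same as equicontinuity on $\sD'_{\Gamma_n}$ \cite{BDH}. Averages of elements of an equicontinuous set again form an equicontinuous set.

A multivector field $X$ is microcausal if every $X^{(n)}(\varphi)$ is. It is \textbf{equicausal} if $X^{(n)}(C)$ is equicontinuous for every $n$ and every compact $C\subset\sE$. The corresponding complexes are denoted $\sX_\mc$ and $\sX_\ec$.

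\subsection{Pointwise classes}

\begin{definition}
A \textbf{pointwise class} $\sW$ consists of a linear space of compactly supported distributions for each finite list of slots of type $\sE$ or $\sE^!$. These spaces must contain the regular distributions and be stable under
\begin{enumerate}
\item permuting slots, tensoring with a regular distribution, inserting a smooth section into a slot, and composing a slot with $P$;
\item composing a slot with $\alpha$, for any choice of $\theta$.
\end{enumerate}
A multivector field $X$ is \textbf{of class $\sW$ at $\varphi$} if $X^{(n)}(\varphi)\in\sW$ for all $n\geq0$. We write $\sX_\sW(N)$ for the elements of $\sX(N)$ that are of class $\sW$ at every $\varphi$.
\end{definition}

By (1) and the Leibniz rule, being of class $\sW$ at $\varphi$ is preserved by $\delta$, and by products with functionals or vector fields that are regular at $\varphi$.

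\begin{lemma}\label{classes}
The regular distributions form a pointwise class. If \eqref{G} holds, then so do the microcausal distributions, and composing a slot with $\alpha$ preserves equicontinuous sets.
\end{lemma}

\begin{proof}
Property (1) is clear in the regular case. In the microcausal case it follows from the standard wavefront set bounds, because $\sV_0$ contains the zero section. The transpose of $\alpha$ is built from the propagators of the transpose of $P$, and maps test sections continuously to test sections. This gives (2) in the regular case.

Assume \eqref{G}. Then $\WF'(\alpha)\subset\sC\cup\diag$. This set is invariant under an overall change of sign, and both covectors of each of its elements are nonzero. Let $u$ be microcausal, and let $u_\alpha$ be the result of composing its first slot with $\alpha$. By \cite[Theorems 8.2.13, 8.2.14]{Hor}, each $(y,\eta;\mathbf p)\in\WF(u_\alpha)$ comes from some $(x,\xi;\mathbf p)\in\WF(u)$ for which either $\xi=\eta=0$ or $(x,\xi;y,\eta)\in\sC\cup\diag$. In both cases $\eta\in\pm\sV_0$ implies $\xi\in\pm\sV_0$, with the same sign. Hence $u_\alpha$ is microcausal.

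The map $u\mapsto u_\alpha$ is a tensor product with a fixed kernel, followed by a pullback and a pushforward. These operations are continuous on the spaces $\sD'_\Xi$ \cite{BDH}, so the same bound on cones gives the last assertion.
\end{proof}

\section{The Koszul complex for pointwise classes}\label{koszul}

Throughout this section $\sW$ is a pointwise class. Assumption \eqref{standing} is needed only for the application to microcausal distributions.

\subsection{The homotopy on shell}

For a $k$-vector field $X$, the homotopy of \cite{HRV} is
\begin{equation}\label{H}
\sH X(\varphi)\{h_0,\dots,h_k\}=\sum_{i=0}^k(-1)^i\int_0^1X^{(1)}(\gamma_\lambda\varphi)\{\alpha h_i;h_0,\dots,\widehat{h_i},\dots,h_k\}\,\lambda^k\,d\lambda.
\end{equation}
This is a smooth $(k+1)$-vector field, and by \cite[Proposition 3.2]{HRV},
\begin{equation}\label{homotopy}
\delta\sH X+\sH\delta X=X\quad(k>0),\qquad\delta\sH X=X-X\circ\gamma_0\quad(k=0).
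\end{equation}

For compact $K\subset M$, set
\[
\widehat K=\bigl(J^-(K)\cap J^+(\Sigma_-)\bigr)\cup\bigl(J^+(K)\cap J^-(\Sigma_+)\bigr).
\]
This is a compact set containing $K$. If $K\subset N$, then $\widehat K\subset N$ by causal convexity.

\begin{lemma}\label{onshell}
Let $X\in\sX_\sW(M)$ be supported in a compact set $K$. Then $\sH X$ is supported in $\widehat K$, and is of class $\sW$ at every $\varphi$ for which $P\varphi$ vanishes near $\widehat K$.
\end{lemma}

\begin{proof}
If $h$ vanishes near $\widehat K$, then neither $J^+(\supp\theta h)$ nor $J^-(\supp(1-\theta)h)$ meets $K$, so $\alpha h$ vanishes near $K$. The statement on supports now follows from \eqref{H}.

If $P\varphi$ vanishes near $\widehat K$, the same remark gives $\gamma_\lambda\varphi=\varphi$ near $K$. Thus $X^{(n+1)}(\gamma_\lambda\varphi)=X^{(n+1)}(\varphi)$ for all $\lambda$ and $n$. Differentiating \eqref{H} in the directions $\psi_1,\dots,\psi_n$ therefore gives, at this $\varphi$, a sum of terms
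\[
\pm\int_0^1X^{(n+1)}(\varphi)\{\gamma_\lambda\psi_1,\dots,\gamma_\lambda\psi_n,\alpha h_i;h_0,\dots,\widehat{h_i},\dots,h_k\}\,\lambda^k\,d\lambda.
\]
The integrand is a polynomial in $\lambda$ with coefficients in $\sW$, so its integral lies in $\sW$.
\end{proof}

\subsection{Correcting a primitive}

We need a family of mollifiers that is flat at the parameter value zero.

\begin{lemma}\label{mollifier}
Let $L$ be a compact subset of an open set $U\subset M$. On the smooth sections of any vector bundle over $M$ there are linear operators $S_t$, $t\in\R$, such that
\begin{enumerate}
\item $(t,\psi)\mapsto S_t\psi$ is smooth, and $\partial_t^jS_t\psi|_{t=0}=0$ for all $j\geq1$;
\item $S_0\psi=\psi$ near $L$, and $S_t\psi$ depends only on the restriction of $\psi$ to a fixed compact subset of $U$;
\item for $t\neq0$, the kernel $S_t(x,y)$ is smooth in $(t,x,y)$.
\end{enumerate}
\end{lemma}

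\begin{proof}
Choose finitely many $\chi_a\in\sD(U)$, each supported in a trivialising chart, whose sum is $1$ near $L$. Let $\rho\in\sD(\R^d)$ have integral $1$, and put $r(t)=ce^{-1/t^2}$, $r(0)=0$. For small $c>0$ we can define
\[
S_t\psi(x)=\sum_a\int(\chi_a\psi)(x-r(t)z)\,\rho(z)\,dz,
\]
computing each term in its own chart. Translations act smoothly on $\sE(\R^d)$ and $r$ is flat at $0$, which gives (1). Properties (2) and (3) can be read off from the formula.
\end{proof}

The next proposition is the main step. It combines two classical devices: mollification with a variable radius, and the fact that multiplication by a Koszul boundary is null-homotopic.

\begin{prop}\label{correction}
Let $U\subset M$ be open and relatively compact, and let $Y\in\sX^k(U)$ with $k\geq1$. Suppose that $\delta Y$ is of class $\sW$ everywhere, and that $Y$ is of class $\sW$ at every $\varphi$ with $P\varphi|_U=0$. Then there is $Y'\in\sX^k_\sW(M)$, supported in $\overline U$, with $\delta Y'=\delta Y$.
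\end{prop}

\begin{proof}
We first construct a regular boundary that detects the field equation on $U$. Choose real test sections $f_1,f_2,\dots$ spanning a dense subspace of $\sD(U;E)$. Rescale them so that $\sum_if_i\otimes f_i$ converges in the smooth topology on $M^2$, and define
\[
R(\varphi)\{h\}=\sum_i\langle f_i,P\varphi\rangle\langle f_i,h\rangle,\qquad
q(\varphi)=\delta R(\varphi)=\sum_i\langle f_i,P\varphi\rangle^2.
\]
Both $R$ and $q$ are regular and supported in $\overline U$, and $q(\varphi)=0$ exactly when $P\varphi|_U=0$. For any multivector field $Z$ put
\[
(R\wedge Z)\{h_0,h_1,\dots\}=\sum_i(-1)^iR\{h_i\}\,Z\{h_0,\dots,\widehat{h_i},\dots\}.
\]
Setting $h_0=P\varphi$ gives
\begin{equation}\label{wedge}
\delta(R\wedge Z)=qZ-R\wedge\delta Z.
\end{equation}

Next we mollify $Y$ with parameter $q(\varphi)$. Apply Lemma \ref{mollifier} to both $\sE$ and $\sE^!$, with $L\subset U$ a compact set supporting $Y$, and set
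\[
Y_t(\varphi)\{h_1,\dots,h_k\}=Y(S_t\varphi)\{S_th_1,\dots,S_th_k\}.
\]
This is smooth in all variables, and $Y_0=Y$. By Lemma \ref{mollifier}(1) and the chain rule, $\dot Y_t=\partial_tY_t$ vanishes on $\{t=0\}$ together with all its derivatives in all variables. Define smooth $k$-vector fields, supported in $\overline U$, by
\[
\widetilde Y(\varphi)=Y_{q(\varphi)}(\varphi),\qquad Z(\varphi)=-\int_0^1\dot Y_{sq(\varphi)}(\varphi)\,ds.
\]
They have the following properties.
\begin{enumerate}
\item[(a)] $qZ=Y-\widetilde Y$, by the fundamental theorem of calculus.
\item[(b)] $Z$ and all its derivatives vanish wherever $q=0$, by the chain rule.
\item[(c)] $\widetilde Y$ is regular at every $\varphi$ with $t=q(\varphi)\neq0$.
\end{enumerate}
To see (c), expand $\widetilde Y^{(n)}(\varphi)$ by the chain rule. Each term is a tensor product of derivatives of $q$ with a distribution obtained from some $Y^{(m)}(S_t\varphi)$. Every slot of the latter is either filled with a smooth section $\partial_t^jS_t\varphi$, or composed with an operator $\partial_t^jS_t$, whose kernel is smooth. So each term is regular.

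Now put
\[
Y'=Y-\delta(R\wedge Z).
\]
It is supported in $\overline U$, and $\delta Y'=\delta Y$. If $q(\varphi)=0$, then by (b) the fields $Y'$ and $Y$ have the same value and derivatives at $\varphi$, so $Y'$ is of class $\sW$ there. On the open set $\{q\neq0\}$, equation \eqref{wedge} and (a) give
\[
Y'=\widetilde Y+R\wedge\delta Z=\widetilde Y+q^{-1}R\wedge(\delta Y-\delta\widetilde Y),
\]
where we used $\delta(qZ)=q\,\delta Z$. On this set $\widetilde Y$ and $q^{-1}R$ are regular, and $\delta Y$ is of class $\sW$. Hence $Y'$ is of class $\sW$ there as well.
\end{proof}

\subsection{Time-slice axiom}

Let $\mathcal F_{\sW,S}=\{F|_\Sol\mid F\in\sX^0_\sW(M)\}$ be the space of on-shell functionals of class $\sW$.

\begin{theorem}\label{main}
Let $P$ be Green hyperbolic and $\sW$ a pointwise class. For every Cauchy region $N$, including $N=M$, the sequence
\[
\cdots\xrightarrow{\ \delta\ }\sX^2_\sW(N)\xrightarrow{\ \delta\ }\sX^1_\sW(N)\xrightarrow{\ \delta\ }\sX^0_\sW(N)\xrightarrow{\ F\mapsto F|_\Sol\ }\mathcal F_{\sW,S}\longrightarrow0
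\]
is exact. Consequently $\sX_\sW$ satisfies the time-slice axiom. This applies to the regular complex for every $P$, and to $\sX_\mc$ whenever \eqref{G} holds.
\end{theorem}

\begin{proof}
Choose $\Sigma_\pm\subset N$ and $\theta$ as above. Let $F\in\sX^0_\sW(M)$. The derivatives of $F\circ\gamma_0$ at $\varphi$ are those of $F$ at $\gamma_0\varphi$, with every slot composed with $1-\alpha P$. So $F\circ\gamma_0$ is of class $\sW$. It agrees with $F$ on $\Sol$, and by \cite[Proposition 3.1]{HRV} it is supported in a compact subset of $\supp\dd\theta\subset N$. This proves surjectivity onto $\mathcal F_{\sW,S}$.

Let $X\in\sX^k_\sW(N)$ be supported in the compact set $K\subset N$. Suppose that $\delta X=0$ if $k>0$, or that $X|_\Sol=0$ if $k=0$. By \eqref{homotopy}, $Y=\sH X$ satisfies $\delta Y=X$. Choose an open set $U\supset\widehat K$ with compact closure in $N$. By Lemma \ref{onshell}, $Y$ satisfies the hypotheses of Proposition \ref{correction}. We obtain $Y'\in\sX^{k+1}_\sW(N)$ with $\delta Y'=X$, which proves exactness.

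The inclusion $\sX_\sW(N)\to\sX_\sW(M)$ is thus a map between two resolutions of $\mathcal F_{\sW,S}$ that covers the identity, so it is a quasi-isomorphism. The last sentence is Lemma \ref{classes}.
\end{proof}

\section{The condition on the retarded propagator}\label{propagator}

Condition \eqref{G} is classical for normally hyperbolic operators; see e.g.\ \cite{Few2}. We now examine it for an arbitrary Green hyperbolic operator satisfying \eqref{standing}.

The kernels $\Delta^{R/A}$ are supported in the closed sets $\{x\in J^\pm(y)\}$, which meet only on the diagonal. Near any other point, $\Delta^R$ equals $0$ or $\Delta$. So \eqref{G} needs to be checked only over points $(x_0,x_0)$. Write $W(A)$ for the fibre of $\WF'(A)$ over such a point. We call a nonzero $\omega\in T^*_{x_0}M$ \textbf{free} if $(\eta+\omega,\eta)\notin W(\Delta^R)$ for at least one $\eta\in T^*_{x_0}M$. The following lemma is proved in Appendix \ref{appendix}.

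\begin{lemma}\label{rigidity}
If $\omega$ is free, then every element of $W(\Delta^R)$ of the form $(\eta+\omega,\eta)$ belongs to $W(\Delta)$.
\end{lemma}

In particular, \eqref{G} holds if all nonzero covectors are free.

\begin{lemma}\label{timelike}
Suppose that there is a timelike covector $v$ at $x_0$ such that $W(\Delta)$ contains no element $(\xi,\pm v)$. Then every nonzero covector at $x_0$ is free.
\end{lemma}

\begin{proof}
Work in a small causally convex chart $O$ around $x_0$. After changing the sign of $v$ if necessary, the linear function $\tau(x)=\langle v,x\rangle$ increases strictly along future directed causal curves in $O$. By the hypothesis and \eqref{standing}, no element of $W(\Delta)$ has its second covector in $\R v$. As wavefront sets are closed, we can shrink $O$ so that this holds over $O\times O$.

Let $H(x,y)$ be the Heaviside function of $\tau(x)-\tau(y)$. The covectors in $\WF'(H)$ have the form $(sv,sv)$. By \cite[Theorem 8.2.10]{Hor}, the pointwise product $H\Delta$ exists, and the covectors in $\WF'(H\Delta)$ have the form $(\xi+sv,\eta+sv)$, with $s\in\R$ and $(\xi,\eta)$ either zero or in $\WF'(\Delta)$. If $\eta+sv=0$, then $(\xi,\eta)=0$ and $s=0$. So no element of $\WF'(H\Delta)$ has vanishing second covector, and $H\Delta$ maps test sections to smooth sections \cite[Theorem 8.2.12]{Hor}.

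By the support properties of $\Delta^{R/A}$, the kernel $\Delta^R-H\Delta$ is supported on the diagonal. It also maps test sections to smooth sections, so it is a differential operator by Peetre's theorem \cite{Pee}. Its primed wavefront set thus lies in $\diag$. Hence $(\omega,0)\notin W(\Delta^R)$ for every $\omega\neq0$.
\end{proof}

\begin{corollary}\label{concrete}
If the hypothesis of Lemma \ref{timelike} holds at every point, then \eqref{G} holds, so $\sX_\mc$ resolves the on-shell microcausal functionals and satisfies the time-slice axiom. This is the case if
\begin{enumerate}
\item $\WF(\Delta)$ consists of pairs of null covectors, as for normally hyperbolic, Dirac-type and Proca operators; or
\item every fibre of $\sV$ has empty interior; or
\item $P$ has a noncharacteristic covector at every point.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion follows from Lemmas \ref{rigidity} and \ref{timelike} and Theorem \ref{main}. In case (1) any timelike $v$ will do. (For Dirac-type and Proca operators, $\Delta$ is a differential operator applied to the commutator function of a normally hyperbolic operator.) In case (2), take $v$ outside the nowhere dense set $\sV_{x_0}\cup-\sV_{x_0}$. In case (3), the determinant of the principal symbol is a nonzero homogeneous polynomial on each cotangent space. So some timelike $\pm v$ is noncharacteristic, and $\Delta P=0$ excludes $(\xi,\pm v)$ by microlocal elliptic regularity.
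\end{proof}

For the remaining operators we have an exact criterion.

\begin{theorem}\label{equivalence}
For a Green hyperbolic operator satisfying \eqref{standing}, the following are equivalent:
\begin{enumerate}
\item[(a)] condition \eqref{G} holds;
\item[(b)] $\sX_\mc$ satisfies the time-slice axiom;
\item[(c)] $\sX_\ec$ satisfies the time-slice axiom.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{main} gives (a)$\Rightarrow$(b). The implication (a)$\Rightarrow$(c) is the argument of \cite[Section 6]{HRV}. The derivatives of $\sH X$ are finite sums of integrals $\int_0^1\lambda^pX^{(n)}(\gamma_\lambda\varphi)\,d\lambda$, with some slots composed with $\alpha$ or $\alpha P$. By the last assertion of Lemma \ref{classes}, $\sH$ preserves equicausality, and so does composition with $\gamma_0$. The proof of Theorem \ref{main} then applies with $Y'=Y$.

Now assume (b) or (c), and fix $x_0\in M$. Let $u$ be a microcausal distribution on $M$. As a linear functional on $\sE$ it is equicausal. Take a Cauchy surface $\Sigma$ with $x_0\in I^+(\Sigma)$. The time-slice axiom gives $u=F+\delta X$, with $X$ microcausal and $F$ supported in $I^-(\Sigma)$. Differentiating at $0$ yields
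\[
u=F^{(1)}(0)+X(0)\circ P.
\]
Evaluating on $\Delta^Rf$, for $f$ a test section supported in $I^+(\Sigma)$, shows that $u\circ\Delta^R=X(0)$ near $x_0$. Therefore
\begin{equation}\label{linear}
\WF(u\circ\Delta^R)\text{ misses }\Gamma_1\text{ over }x_0,\quad\text{for every microcausal }u.
\end{equation}

We claim that, for nonzero covectors at $x_0$,
\begin{equation}\label{excluded}
\xi_0\notin\Gamma_1,\ \eta_0\in\Gamma_1\quad\Longrightarrow\quad(\xi_0,\eta_0)\notin W(\Delta^R).
\end{equation}
Work in a chart, let $A$ be a matrix entry of $\Delta^R$, and write $e_\xi(x)=e^{-i\langle\xi,x\rangle}$. Choose a cutoff $\chi$ with $\chi(x_0)=1$ and a closed conic neighbourhood $\Xi$ of $\xi_0$ such that $\supp\chi\times\Xi$ misses $\Gamma_1=-\Gamma_1$. For $a$ in the Banach space $\ell^1(\Xi)$, the function $u_a=\chi\sum_\xi a_\xi e_\xi$ has wavefront set in $\supp\chi\times(-\Xi)$, so it is microcausal. Choose cutoffs $\chi_j$ with $\chi_j(x_0)=1$ and supports shrinking to $x_0$, and closed conic neighbourhoods $\Omega_j$ shrinking to the ray through $\eta_0$. Put
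\[
p_{j,n}(a)=\sup_{\eta\in\Omega_j}(1+|\eta|)^n\,\bigl|\langle u_a,A(\chi_je_{-\eta})\rangle\bigr|\in[0,\infty].
\]
By \eqref{linear}, for each $a$ there is a $j$ with $p_{j,n}(a)<\infty$ for all $n$.

Each $p_{j,n}$ is a supremum of continuous seminorms. By the uniform boundedness principle, it is either bounded on the unit ball or infinite on a residual set. Baire's theorem therefore gives a single $j$ for which every $p_{j,n}$ is bounded on the unit ball. Taking $a$ to be a point mass, we get
\[
\bigl|\langle\chi e_\xi,A(\chi_je_{-\eta})\rangle\bigr|\leq C_n(1+|\eta|)^{-n}\qquad(\xi\in\Xi,\ \eta\in\Omega_j).
\]
Since $|\xi|/|\eta|$ is bounded in a small conic neighbourhood of $(\xi_0,\eta_0)$, this proves \eqref{excluded}.

It remains to show that every $\omega\neq0$ at $x_0$ is free. If $\sV_{x_0}$ is contained in a line, this follows from Lemma \ref{timelike}, as $d\geq2$. Otherwise pick $\nu\in\sV_{x_0}$ not parallel to $\omega$. By the assumption on convex hulls, some linear form $\ell$ is positive on $\sV_{x_0}$. The line $\omega+\R\nu$ avoids $0$ and meets $\ker\ell$, which is disjoint from $\Gamma_1$. As $\Gamma_1$ is closed, there is an $s\neq0$ with $\omega+s\nu\notin\Gamma_1$. Since $s\nu\in\Gamma_1$, \eqref{excluded} shows that $\omega$ is free. Lemma \ref{rigidity} now gives (a).
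\end{proof}

\section{Relation to the equicausal algebra}\label{star}

\subsection{On-shell functionals}

Call a compactly supported distribution $u$ on $M$ \textbf{singular on shell} if it does not agree on $\Sol$ with any microcausal distribution. For any $u$, put $u_t=u\circ S_t$, with $S_t$ from Lemma \ref{mollifier} and $L=\supp u$. Then
\begin{equation}\label{curve}
u_0=u,\qquad u_t\text{ is regular for }t\neq0,\qquad\partial_t^ju_t\text{ is regular for all }t\text{ if }j\geq1,
\end{equation}
the last because these derivatives vanish at $t=0$. We turn such curves into functionals by the device of \cite[Section 4]{HRV}.

\begin{prop}\label{larger}
If the kernel $\Delta$ is not smooth, then some regular functional does not agree on $\Sol$ with any equicausal functional. In particular, $\sX_\ec(M)\to\sX_\mc(M)$ is not a quasi-isomorphism.
\end{prop}

\begin{proof}
By the closed graph and kernel theorems, $u\circ\Delta$ fails to be smooth for some compactly supported $u$. By \eqref{standing}, $w\circ\Delta$ is smooth for every microcausal $w$. As $\Delta$ takes values in $\Sol$, this $u$ is singular on shell.

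Choose $\psi\in\Sol$ and a real test section $f$ with $\langle f,\psi\rangle=1$. By \eqref{curve}, the functional $F(\varphi)=\dot u_{\langle f,\varphi\rangle}(\varphi)$ is regular, and
\[
\int_0^1F^{(1)}(t\psi)\,dt=\int_0^1\bigl(\dot u_t+\ddot u_t(\psi)f\bigr)\,dt=u_1-u+\dot u_1(\psi)f.
\]
This distribution is singular on shell. For an equicausal functional the corresponding integral is microcausal, so the two functionals cannot agree on $\Sol$.
\end{proof}

\subsection{Star product with one equicausal factor}

As in \cite{HRV}, let $\Delta^+$ be a bisolution with antisymmetric part $\frac i2\Delta$ and $\WF(\Delta^+)\subset\sV\times-\sV$. The product $X\star Y$ is obtained by antisymmetrising $\sum_n\frac{\hbar^n}{n!}B_n(X,Y)$ in the arguments $\mathbf h,\mathbf h'$, where
\[
B_n(X,Y)(\varphi)\{\mathbf h,\mathbf h'\}=\bigl\langle X^{(n)}(\varphi)\{\,\cdot\,;\mathbf h\},\,(\Delta^+)^{\otimes n}\,Y^{(n)}(\varphi)\{\,\cdot\,;\mathbf h'\}\bigr\rangle.
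\]
By \cite[Theorem 7.4]{HRV}, this makes $\sX_\ec(M)[[\hbar]]$ a differential graded algebra.

\begin{theorem}\label{bimodule}
If $X$ and $Y$ are microcausal and at least one of them is equicausal, then every coefficient of $X\star Y$ is smooth and microcausal. This makes $\sX_\mc(M)[[\hbar]]$ a differential graded bimodule over $\sX_\ec(M)[[\hbar]]$.
\end{theorem}

\begin{proof}
Suppose that $X$ is equicausal; the other case is symmetric. Let $Tu$ be the contraction of a microcausal distribution $u$ on $M^n$ with the left variables of $(\Delta^+)^{\otimes n}$. The left components of any covector in $\WF((\Delta^+)^{\otimes n})$ form an element of $\Gamma_n$, and in particular do not all vanish. So $Tu$ is smooth \cite[Theorem 8.2.13]{Hor}. By the continuity results of \cite{BDH}, $T$ maps equicontinuous sets to bounded sets of smooth sections.

Let $(\varphi_t,\mathbf h_t)$ be a smooth curve and put $w_t=X^{(n)}(\varphi_t)\{\,\cdot\,;\mathbf h_t\}$. By the chain rule and equicausality, each $t$-derivative $w^{(j)}_t$ stays in an equicontinuous set for bounded $t$. By Taylor's formula, so does
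\[
s^{-2}\bigl(w^{(j)}_{t+s}-w^{(j)}_t-sw^{(j+1)}_t\bigr),\qquad0<|s|\leq1.
\]
Applying $T$, we see that $Tw^{(j)}_t$ is differentiable in the smooth topology, with derivative $Tw^{(j+1)}_t$. Hence $\Phi(\varphi,\mathbf h)=T\bigl(X^{(n)}(\varphi)\{\,\cdot\,;\mathbf h\}\bigr)$ is a smooth map into smooth sections over $M^n$, and its derivatives can be taken inside $T$.

The pairing of compactly supported distributions with smooth sections is a bounded bilinear map. Therefore
\[
B_n(X,Y)(\varphi)\{\mathbf h,\mathbf h'\}=Y^{(n)}(\varphi)\{\Phi(\varphi,\mathbf h);\mathbf h'\}
\]
is smooth and obeys the Leibniz rule \cite[Lemma 5.5]{KM}. In particular, its $m$-jet at $\varphi$ depends only on the $(m+n)$-jets of $X$ and $Y$ at $\varphi$.

It remains to check microcausality, the associativity laws and the derivation property of $\delta$. At a fixed $\varphi$, a fixed order in $\hbar$ and a fixed order of differentiation, each of these involves only finite jets of the factors. We may therefore replace the factors by Taylor polynomials at $\varphi$. These have fixed microcausal coefficients, and inserting sections from a compact set into a fixed microcausal distribution gives an equicontinuous set. So the Taylor polynomials are equicausal (compare \cite[Theorem 5.9]{HRV}), and the assertions hold for them by \cite[Theorem 7.4]{HRV}.
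\end{proof}

Unless $\Delta^+$ is smooth, the hypothesis on the remaining factor cannot be dropped \cite[Theorem 4.6]{HRV}.

\section{Gauge theories}\label{gaugesection}

In this section we drop Green hyperbolicity, and take $\sV$ to be the closed future light cone. Let $P$ be formally self-adjoint, and let $Q:\sG\to\sE$ be a differential operator with $PQ=0$, where $\sG$ is the space of sections of a bundle of gauge parameters.

An element $X$ of the BV complex (see e.g.\ \cite{FR}) is a finite sum of compactly supported components $X_{pkl}$, of ghost number $p-k-2l$. Such a component is a smooth function of $\varphi\in\sE$ that is multilinear in $p$ alternating arguments from $\sG$, $k$ alternating arguments from $\sE^!$ and $l$ symmetric arguments from $\sG^!$. Microcausality is defined as before, and gives subcomplexes $\BV_\mc(N)$. The differential $s$ is the derivation induced by
\[
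\sG\xrightarrow{\ Q\ }\sE\xrightarrow{\ P\ }\sE^!\xrightarrow{\ Q^t\ }\sG^!.
\]
We need only the formula
\begin{equation}\label{s}
(sX)_{100}(\varphi)\{c\}=X_{000}^{(1)}(\varphi)\{Qc\}\pm X_{110}(\varphi)\{c;P\varphi\},
\end{equation}
and the fact that $sX$ has no other component when $X=X_{000}$. For linear observables with smooth coefficients, the time-slice axiom is known for a class of theories that includes Maxwell theory \cite[Theorem 3.13]{BMS}.

\begin{theorem}\label{gauge}
Suppose that some compactly supported distribution $u$ with $u\circ Q=0$ is singular on shell. Let $f$ be a real test section and $x$ a point with $Q^tf(x)\neq0$. Then, for every open set $N$ not containing $x$, the map
\[
H^1(\BV_\mc(N))\to H^1(\BV_\mc(M))
\]
is not surjective. In particular, the time-slice axiom fails whenever $Q\neq0$ and such a $u$ exists.
\end{theorem}

\begin{proof}
With $u_t$ as in \eqref{curve}, define the smooth functional $F(\varphi)=u_{\langle f,\varphi\rangle}(\varphi)$. Then
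\[
sF(\varphi)\{c\}=\dot u_{\langle f,\varphi\rangle}(\varphi)\,\langle f,Qc\rangle+u_{\langle f,\varphi\rangle}(Qc).
\]
By \eqref{curve} and $u_0\circ Q=0$, all derivatives of $sF$ are regular. So $sF$ is a cocycle in $\BV_\mc(M)$.

Suppose that $sF=\beta+sX$, with $\beta$ supported in $N$ and $X$ microcausal of ghost number $0$. As $Q^tf(x)\neq0$, there is a real test section $c$, supported away from $\supp\beta$, with $\langle f,Qc\rangle=1$. By \eqref{s}, the derivative of $F-X_{000}$ in the direction $Qc$ vanishes at every solution. Since $Qc\in\Sol$, it follows that
\[
(F-X_{000})(\varphi+Qc)=(F-X_{000})(\varphi)\qquad(\varphi\in\Sol).
\]
We have $F^{(1)}(0)=u$ and $F^{(1)}(Qc)=u_1+\dot u_1(Qc)f$. Differentiating at $\varphi=0$ therefore gives
\[
u=u_1+\dot u_1(Qc)f+X_{000}^{(1)}(0)-X_{000}^{(1)}(Qc)\qquad\text{on }\Sol.
\]
The right-hand side is microcausal, which contradicts the choice of $u$.
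\end{proof}

Write $\dd^*$ for the formal adjoint of the exterior derivative.

\begin{corollary}
Let $d\geq3$ and $P=\dd^*\dd+\mu$ on one-forms, with $\mu\in\R$. If $\mu\neq0$, there is no gauge symmetry and the microcausal complex satisfies the time-slice axiom. If $\mu=0$ and $Q=\dd$, then $\BV_\mc(N)\to\BV_\mc(M)$ fails to be a quasi-isomorphism for every open $N\neq M$.
\end{corollary}

\begin{proof}
The case $\mu\neq0$ is the Proca operator of Corollary \ref{concrete}. Let $\mu=0$. At any point we can arrange $\dd^*f\neq0$, so it suffices to find $u$ as in Theorem \ref{gauge}. Fix $y\in M$ and an orthonormal coframe $e^0,e^1,e^2,\dots$ at $y$, with $e^0$ timelike. Put $w=(e^0\wedge e^2)\,\delta_y$ and $u(\varphi)=\langle w,\dd\varphi\rangle$. Clearly $u\circ\dd=0$.

Suppose that $u$ agrees on $\Sol$ with a microcausal $w'$. Let $G^{R/A}$ be the propagators of $\Box=\dd\dd^*+\dd^*\dd$ on two-forms, and $G=G^R-G^A$. For every test two-form $b$, the one-form $\dd^*Gb$ is a solution. Evaluating $u$ and $w'$ on these solutions gives
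\[
a:=G\,\dd\dd^*w=G\,\dd w'.
\]
This is smooth, because $\WF(w')$ contains no null covector. It vanishes outside $J^+(y)\cup J^-(y)$, and hence to infinite order at $y$.

Let $a_0$ be the product of $a$ with the indicator function of $J^+(y)$. Near any point other than $y$, the sections $a_0$ and $G^R\dd\dd^*w$ either both equal $a$ or both vanish. Since $a$ is flat at $y$, it follows that $a_0$ is smooth, and $a_1=G^R\dd\dd^*w-a_0$ is supported at $y$. The smooth form $\Box a_0=\dd\dd^*w-\Box a_1$ is then supported at $y$, so it is zero. Thus
\[
\Box a_1=\dd\dd^*w.
\]
Both sides are finite combinations of derivatives of $\delta_y$. Compare their terms of highest order, as polynomials in $\xi\in T_y^*M$. On the left we get a multiple of $g^{-1}(\xi,\xi)$, where $g$ is the metric. On the right we get $\xi\wedge\iota_{\xi^\sharp}(e^0\wedge e^2)$, which is nonzero at the null covector $\xi=e^0+e^1$. This contradiction shows that $u$ is singular on shell.
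\end{proof}

\section{Conclusions and outlook}\label{outlook}

The two difficulties with microcausal functionals identified in \cite{HRV} turn out to be of different kinds. The failure of the bracket to close is a property of the class, although it disappears once one factor is equicausal. The failure of $\sH$ to close is a property of that particular homotopy, and does not affect the homology. The Koszul differential involves no derivative in $\varphi$, so away from the solution space it can be inverted by a division, which respects pointwise conditions. A gauge differential has to be inverted by integrating along gauge orbits, and there pointwise conditions do break the time-slice axiom.

Two questions are not settled here. First, we have not shown that \eqref{standing} alone implies \eqref{G}. The equicausal time-slice axiom is stated in \cite{HRV} without \eqref{G}, with the required mapping property of the propagators taken from \cite{CF}, where the Klein--Gordon operator is treated. We have not relied on that statement in its full generality. By Theorem \ref{equivalence} it is equivalent to ours, and by Corollary \ref{concrete} the question concerns only operators whose commutator function is singular, at some point, along every timelike line of covectors. Second, Theorem \ref{gauge} does not cover gauge theories in which no invariant linear observable is singular on shell, as one expects for topological theories.

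\appendix
\section{Proof of Lemma \ref{rigidity}}\label{appendix}

The argument is an approximate version of the edge-of-the-wedge method.

Take a causally convex chart centred at $x_0$, so small that all future directed causal vectors lie in a fixed closed convex cone $C$ whose dual cone $C^*$ has nonempty interior. Working one matrix entry at a time, put
\[
u_+(z,w)=\Delta^R(w,w-z),\qquad u_-(z,w)=\Delta^A(w,w-z).
\]
Near the origin, $u_\pm$ is supported in $\{\pm z\in C\}$. The primed covector $(\eta+\omega,\eta)$ corresponds to the covector $(\eta,\omega)$ in the variables $(z,w)$.

Since $\omega$ is free, there is an $\eta_0$ with $(\eta_0,\omega)\notin\WF(u_+)$ at the origin. Let $\eta_1$ satisfy $(\eta_1,\omega)\notin\WF(u_+-u_-)$ at the origin. We must show that $(\eta_1,\omega)\notin\WF(u_+)$ there. Choose a cutoff $\chi$ of small support with $\chi(0)=1$, and consider the entire functions
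\[
f_\pm(\zeta)=\widehat{\chi u_\pm}(\lambda\zeta,\lambda\omega'),\qquad\zeta\in\mathbb C^d,
\]
which depend on $\lambda\geq1$ and on $\omega'$ in a small ball about $\omega$. Call such a family \emph{moderate} on a set if it is $O(\lambda^m)$ for some $m$, and \emph{negligible} if it is $O(\lambda^{-n})$ for all $n$, uniformly on that set and in all other parameters.

By the Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{Hor}, $f_\pm$ is moderate on bounded subsets of $\R^d\mp iC^*$. If $\supp\chi$ is small enough, then $f_+$ is negligible on a real ball about $\eta_0$, while $f_+-f_-$ and its first derivatives are negligible on a real ball about $\eta_1$.

We use the two-constants theorem \cite[Section 4.3]{Ran} in the following form. Let $D\subset\mathbb C$ be an open disc, half-disc or rectangle, and $I$ a segment in $D$ or in $\partial D$. If $g$ is holomorphic on $D$ and continuous on $D\cup I$, then
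\[
|g(\tau)|\leq\bigl(\sup\nolimits_I|g|\bigr)^{\kappa}\bigl(\sup\nolimits_D|g|\bigr)^{1-\kappa}\qquad(\tau\in D),
\]
where $\kappa>0$ depends only on $D$, $I$ and $\tau$. Thus a family that is moderate on $D$ and negligible on $I$ is negligible at each point of $D$. We apply this three times.

First, let $\zeta$ be real and close to $\eta_0$, and let $v$ range over a small ball in the interior of $C^*$. The function $\tau\mapsto f_+(\zeta+\tau v)$ is moderate on the lower half-disc of radius $2$ and negligible on a fixed real segment about $0$. So it is negligible at $\tau=-i$. Hence $f_+$ is negligible on a complex ball, with centre $a$ say, in the tube $\mathcal T=\R^d-i\operatorname{int}C^*$.

Second, let $b$ range over a compact subset of $\mathcal T$. As $\mathcal T$ is open and convex, $\tau\mapsto f_+(a+\tau(b-a))$ is moderate on a fixed thin rectangle around $[0,1]$. It is negligible on a fixed segment about $0$, and hence at $\tau=1$. So $f_+$ is negligible on compact subsets of $\mathcal T$.

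Third, fix $v\in\operatorname{int}C^*$ and let $\zeta$ be real and close to $\eta_1$. For small $r>0$, the function $j(s)=(f_+-f_-)(\zeta+sv)$ is negligible in $C^1[-2r,2r]$. Choose $\rho\in\sD(-2r,2r)$ equal to $1$ on $[-r,r]$, and put
\[
c(\tau)=\frac1{2\pi i}\int\frac{\rho(s)j(s)}{s-\tau}\,ds.
\]
This is bounded by a constant times the $C^1$ norm of $\rho j$, so it is negligible on $\mathbb C\setminus\R$. It has continuous boundary values from both sides, and $c(s+i0)-c(s-i0)=j(s)$ for $|s|<r$. Therefore
\[
g(\tau)=\begin{cases}f_+(\zeta+\tau v)+c(\tau),&\operatorname{Im}\tau<0,\\ f_-(\zeta+\tau v)+c(\tau),&\operatorname{Im}\tau>0,\end{cases}
\]
extends holomorphically to the disc $|\tau|<r$, where it is moderate. By the second step it is negligible on the segment from $-ir/2$ to $-ir/4$, and hence at $\tau=0$.

It follows that $f_+(\zeta)=g(0)-c(-i0)$ is negligible for real $\zeta$ near $\eta_1$. This says that $\widehat{\chi u_+}$ decays rapidly in a conic neighbourhood of $(\eta_1,\omega)$, as required. \qed

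\begin{thebibliography}{99}
\bibitem{Bar} C.~B\"ar, Green-hyperbolic operators on globally hyperbolic spacetimes, \emph{Commun. Math. Phys.} 333 (2015), 1585--1615.
\bibitem{BMS} M.~Benini, G.~Musante and A.~Schenkel, Quantization of Lorentzian free BV theories: factorization algebra vs algebraic quantum field theory, arXiv:2212.02546.
\bibitem{BDH} C.~Brouder, N.~V.~Dang and F.~H\'elein, Continuity of the fundamental operations on distributions having a specified wave front set, \emph{Studia Math.} 232 (2016), 201--226.
\bibitem{BFRe} R.~Brunetti, K.~Fredenhagen and K.~Rejzner, Perturbative algebraic quantum field theory and beyond, arXiv:2512.14227.
\bibitem{BFRi} R.~Brunetti, K.~Fredenhagen and P.~L.~Ribeiro, Algebraic structure of classical field theory: kinematics and linearized dynamics for real scalar fields, arXiv:1209.2148.
\bibitem{CF} B.~Chilian and K.~Fredenhagen, The time slice axiom in perturbative quantum field theory on globally hyperbolic spacetimes, arXiv:0802.1642.
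\bibitem{Dab} Y.~Dabrowski, Functional properties of generalized H\"ormander spaces of distributions II, arXiv:1412.1749.
\bibitem{Few} C.~J.~Fewster, Hadamard states for decomposable Green-hyperbolic operators, arXiv:2503.12537.
\bibitem{Few2} C.~J.~Fewster, Polarisation sets of Green operators for normally hyperbolic equations, arXiv:2503.12544.
\bibitem{FR} K.~Fredenhagen and K.~Rejzner, Batalin--Vilkovisky formalism in the functional approach to classical field theory, arXiv:1101.5112.
\bibitem{HRV} E.~Hawkins, K.~Rejzner and B.~Visser, A novel class of functionals for perturbative algebraic quantum field theory, arXiv:2312.15203.
\bibitem{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.
\bibitem{KM} A.~Kriegl and P.~W.~Michor, \emph{The Convenient Setting of Global Analysis}, American Mathematical Society, 1997.
\bibitem{Pee} J.~Peetre, Une caract\'erisation abstraite des op\'erateurs diff\'erentiels, \emph{Math. Scand.} 7 (1959), 211--218; correction, 8 (1960), 116--120.
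\bibitem{Ran} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.
\bibitem{RS} K.~Rejzner and M.~Schiavina, Perturbative algebraic quantum field theory with smoothened boundary, arXiv:2607.13765.
\bibitem{Vis} B.~J.~Visser, \emph{Microlocal techniques for perturbative algebraic quantum field theory in the functional formalism}, PhD thesis, University of York, 2025.
\end{thebibliography}

\end{document}
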